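\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\MP}{\mathcal{MP}}
\newcommand{\Xeq}{\mathcal{X}_{\mathrm{eq}}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\pred}{\operatorname{pred}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\std}{\lambda^{\mathrm{std}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

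\title{Why are there three kinds of weak edge?\\ A short proof of the classification for honest intervals after causal discovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{zhao2026} sorted the weak edges of a linear Gaussian causal model into three kinds, according to how long a uniformly valid confidence interval for a total effect has to be. We give a short proof of this classification, with the same constants and the same adaptive procedure. The graphical criteria follow by reversing covered edges. Competing graphs are separated to first order because the score of the weak edge is a product of two residuals. All lower bounds at benign edges are read off one limiting random interval, and the upper bound needs no exponential inequalities. The argument also removes the chain graph hypothesis of the original theorem, and it applies at every faithful base point.
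\end{abstract}

\section{Introduction}\label{sec:intro}

An analyst who learns a causal graph and then estimates an effect as if the graph had been given will tend to report too short an interval. The trouble comes from edges with small coefficients, which the data can neither confirm nor orient. \citet{robins2003} showed that faithfulness alone gives no uniform guarantee. \citet{spirtes2014} recovered uniform consistency under $k$-triangle faithfulness, an assumption that still permits weak edges.

\citet[Theorem~13]{zhao2026} determined what one weak edge costs under this assumption. The cost, or \emph{price}, is the worst ratio of the expected length of a uniformly valid interval to the length available when the graph is known. It is either bounded or at least of order $\sqrt n$, and the graph decides which. To our knowledge the proof in that paper is the only one. Here we ask: \emph{how little is needed to prove the classification, constants included?}

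\paragraph{Main result.} Let $H$ be the true graph without the weak edge. Near a distribution faithful to $H$, Theorem~\ref{thm:main} gives Zhao's three cases.
\begin{itemize}
\item \emph{Benign}: the effect is identified in $H$, and also within each Markov class obtained by putting the edge back. The price has order $\cR+K$ for two explicit constants, and it is one exactly when $K=0$.
\item \emph{Malignant}: the effect is not identified in $H$. The price at the base point is at least of order $\sqrt n$.
\item \emph{Locally non-identified Markov class}: only the second identification fails. The price is at least of order $\sqrt n$ on each fixed neighbourhood.
\end{itemize}
Table~\ref{tab:steps} shows how each step of the proof is shortened. No result of \citet{zhao2026} is assumed.

\begin{table}[t]
\centering
\caption{The five steps of the classification in the two proofs.}
\label{tab:steps}
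\small
\begin{tabular}{>{\raggedright\arraybackslash}p{0.22\textwidth}>{\raggedright\arraybackslash}p{0.38\textwidth}>{\raggedright\arraybackslash}p{0.30\textwidth}}
\toprule
Step & \citet{zhao2026} & This paper\\
\midrule
Excluding cancellations & theorems of \citet{chickering2002} and \citet{zhang2008} & one unshielded triple (Lemma~\ref{lem:explain})\\[3pt]
Criterion within a Markov class & detours in chain components, under a chain graph hypothesis & one covered reversal, repeated (Proposition~\ref{prop:criteria})\\[3pt]
First-order separation & four families of sparse witnesses, then analyticity & comparison of two products of residuals (Lemma~\ref{lem:transversal})\\[3pt]
Lower bounds & Pratt integrals; separately, smoothing, two compactness arguments and a quantitative Bayes bound & one limiting interval (Appendix~\ref{app:lower})\\[3pt]
Upper bound & three auxiliary procedures and exponential tail bounds & one expansion and polynomial moment bounds (Appendix~\ref{app:upper})\\
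\bottomrule
\end{tabular}
\end{table}

\paragraph{Other results.} The shorter argument proves somewhat more.
\begin{enumerate}
\item \textbf{No chain graph hypothesis.} Zhao proves that the graphical criterion separates the first and third cases when the MPDAG of $H$ is a chain graph, and reports from computation that it also did so in the other examples tried. We prove it without the hypothesis.
\item \textbf{Every faithful base point.} The original theorem excludes a null set that also contains the zeros of several auxiliary analytic functions. Only the unfaithful parameters need to be excluded.
\end{enumerate}

\paragraph{Related work.} The problem, the constants, the double screening procedure and the division into the five steps are Zhao's. Valid inference after discovery is also studied by \citet{strieder2023} and \citet{gradu2025}, and the local geometry of competing models by \citet{evans2020}. Our graphical arguments rest on \citet{chickering1995} and, like Zhao's, on \citet{meek1995} and \citet{perkovic2020}. \citet{fang2022} show that under disjunctive background knowledge, identifiability depends only on the orientations shared by all admissible graphs. That result is close to Proposition~\ref{prop:criteria}(b), but we do not use it. The product of residuals in Lemma~\ref{lem:transversal} occurs in Zhao's analysis of when $K>0$; the new observation is that it also proves separation. The lower bounds use the integral of \citet{pratt1961} and the method of \citet{blyth1951}, in the form by which \citet{joshi1969} showed that the usual normal interval is the unique minimax one. Zhao also uses Pratt's integral and diffuse Gaussian priors. We include the short arguments that are needed.

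\paragraph{Organization.} Section~\ref{sec:setup} fixes notation, Section~\ref{sec:general} states the classification and its ingredients, and Section~\ref{sec:discussion} says what is left out. The remaining proofs are in Appendix~\ref{app:proofs}.

\section{Setup}\label{sec:setup}

\subsection{Models, candidates and targets}

We observe $n$ independent copies of a Gaussian vector $V=(V_1,\dots,V_p)$ with unknown mean and positive definite covariance $\Sigma$. For a directed acyclic graph (DAG) $D$, let $\cM_D$ be the set of covariances of linear structural equation models along $D$ with independent noises. Coefficients may be zero. Regressing each node on its parents recovers the coefficients and noise variances. These are therefore global coordinates on $\cM_D$, which is a closed submanifold of the positive definite cone.

We write $D\simeq D'$ for Markov equivalence: the graphs have the same skeleton and v-structures, and hence the same d-separations and the same model. A covariance is \emph{faithful} to $D$ if the partial correlation $\rho(a,b\mid W)$ vanishes exactly when $W$ d-separates $a$ and $b$. Almost every parameter of $\cM_D$ is faithful \citep[Theorem~3.2]{spirtes2000}.

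Fix a treatment $X$, an outcome $Y$ and a skeleton $S$ that contains $X-Y$. The background knowledge says that $Y$ is a sink and prescribes a set $R$ of arrows. The candidate class $\cG$ consists of all acyclic orientations of $S$ that respect it. The target $\theta_D(\Sigma)$, for $\Sigma\in\cM_D$, is the sum over directed paths from $X$ to $Y$ of the products of the coefficients. It equals $\beta_{YX\cdot\pa_D(X)}$, where $\beta_{ab\cdot W}$ is the coefficient of $b$ in the regression of $a$ on $W\cup\{b\}$.

An \emph{element} of $D$ is an edge $a\to b$ of a triangle $\{a,b,c\}$, together with a set $W\not\ni a,b$ that contains $c$ exactly when $c$ is a collider on $a-c-b$. Its standardized coefficient is $\std=\beta_{ba\cdot\pa_D(b)\setminus\{a\}}\,\sigma_a/\sigma_b$, with marginal standard deviations $\sigma_a,\sigma_b$. For $k>0$, the class $\cP_k$ consists of the pairs $(D,\Sigma)$ such that $D\in\cG$, $\Sigma\in\cM_D$, the eigenvalues of $\Sigma$ lie in a fixed interval $[\underline\sigma^2,\bar\sigma^2]\subset(0,\infty)$, and
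\begin{equation}\label{eq:ktf}
|\rho(a,b\mid W)|\ \ge\ k\,|\std|\qquad\text{for every element of }D .
\end{equation}
This is $k$-triangle faithfulness.

\subsection{Honesty and price}

Let $\alpha<1/2$, $z=z_{1-\alpha/2}$ and $\zeta=z_{1-\alpha}$. A possibly randomized interval $C_n$ is \emph{honest} if it covers $\theta_D(\Sigma)$ with probability at least $1-\alpha$ for all $(D,\Sigma)\in\cP_k$ and all means. A sequence is \emph{asymptotically honest} if the infimum of its coverage has lower limit at least $1-\alpha$.

Let $s_D(\Sigma)^2$ be the Cram\'er--Rao bound for $\theta_D$ in $\cM_D$. It is continuous, and it is positive because $\theta_D$ has derivative one in the coefficient of $X\to Y$. The \emph{price} of $C_n$ at $(D,\Sigma)$ is $\sqrt n\,\E\Leb(C_n)/(2z\,s_D(\Sigma))$.

If $(D_1,\Sigma)$ and $(D_2,\Sigma)$ both lie in $\cP_k$, an honest interval contains both targets with probability at least $1-2\alpha$. Hence
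\begin{equation}\label{eq:two}
\E_\Sigma\Leb(C_n)\ \ge\ (1-2\alpha)\,|\theta_{D_1}(\Sigma)-\theta_{D_2}(\Sigma)| .
\end{equation}

\section{General graphs}\label{sec:general}

\subsection{Setting}

Fix $G\in\cG$ and an edge $e$ with endpoints $u,v$, and put $H=G-e$. The \emph{base point} is any $\Sigma_0$ that is faithful to $H$ and has eigenvalues in $(\underline\sigma^2,\bar\sigma^2)$. Its \emph{explanations} are the members of
\[
\Xeq=\{D\in\cG:\ D-e\simeq H\}.
\]
For $D\in\Xeq$, the model $\cM_H$ is the hypersurface of $\cM_D$ on which $e$ has coefficient zero.

Let $[H]$ be the set of DAGs equivalent to $H$ that respect the background knowledge on $S-e$. We assume that $e$ is \emph{admissible}, which means that $[H]=\{D-e:D\in\Xeq\}$. This holds if $e\notin R$, since $e$ can be oriented along a topological order that ends in $Y$. It also holds if $R$ consists of the forward edges between ordered tiers. In that case the tier never decreases along a directed path, so adding a forward edge creates no cycle.

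Let $\Pi_n(C_n;r)$ be the supremum of the price over the pairs in $\cP_k$ with $\|\Sigma-\Sigma_0\|\le r$. Put
\[
\Pi(C)=\lim_{r\downarrow0}\limsup_{n\to\infty}\Pi_n(C_n;r),\qquad \Pi_k^*=\inf\{\Pi(C):C\text{ asymptotically honest}\}.
\]
For $D\in\Xeq$, let $k_D$ be the least value at $\Sigma_0$ of $|\rho|/|\std|$ over the elements of $D$ whose edge is not $e$, with $\min\emptyset=\infty$. Let $k^*=\min_Dk_D$.

\begin{lemma}[Explanations of the base point]\label{lem:explain}
Let $D\in\cG$.
\begin{enumerate}
\item[(a)] For an edge $e'$ of $S$, $\Sigma_0\in\cM_{D-e'}$ if and only if $e'=e$ and $D\in\Xeq$.
\item[(b)] If $D\notin\Xeq$ and $\Sigma_0\in\cM_D$, some element of $D$ has $\rho=0$ and $\std\ne0$ at $\Sigma_0$.
\item[(c)] If $D\in\Xeq$, then $k_D>0$, and for $k<k_D$ we have $(D,\Sigma)\in\cP_k$ for all $\Sigma\in\cM_D$ near $\Sigma_0$.
\end{enumerate}
\end{lemma}

\subsection{The graphical criteria}

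A \emph{restricted class} $\cE$ is a non-empty set formed by all DAGs of one Markov class that contain certain prescribed arrows, among them the arrows that make $Y$ a sink. Its MPDAG $\MP(\cE)$ directs the edges on which all members agree and leaves the others undirected. This is the graph obtained by closing under Meek's rules \citep[Theorem~4]{meek1995}.

A \emph{bad path} of $\MP(\cE)$ is a path from $X$ to $Y$ that starts with an undirected edge and has no arrow from a later to an earlier node, chords included. An edge $a\to b$ of a DAG is \emph{covered} if $\pa(b)=\pa(a)\cup\{a\}$. We use two published results.
\begin{enumerate}
\item[(C)] Reversing a covered edge gives an equivalent DAG. Any two equivalent DAGs are joined by a sequence of covered reversals that touches only the edges on which they differ \citep[Lemma~1 and Theorem~2]{chickering1995}.
\item[(P)] If $\MP(\cE)$ has a bad path, then for some positive density that factorizes along the members of $\cE$, two members give $Y$ different laws under intervention on $X$ \citep[Proposition~3.2]{perkovic2020}.
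\end{enumerate}

Call a covered reversal \emph{active} if, before or after it, the reversed edge is the first edge of a directed path from $X$ to $Y$.

\begin{lemma}[Covered reversals]\label{lem:reversal}
(a) Let $D,D'$ have $Y$ as a sink and differ by one covered reversal. If it is active, $\theta_D\ne\theta_{D'}$ at every faithful covariance. If it is not, $\theta_D=\theta_{D'}$ on $\cM_D$.

(b) If $\MP(\cE)$ has no bad path, all members of $\cE$ have the same effect on their common model. If it has one, two members have different effects at every faithful covariance.
\end{lemma}

Write $\MP(H)=\MP([H])$. Partition $\Xeq$ into its Markov classes $S_c$, and let $m$ be their number. Let $\cE_c$ be the restricted class of those members of $\cG$ that are equivalent to the members of $S_c$ and contain all arrows of $\MP(H)$. Then $S_c\subseteq\cE_c$, and we put $\MP''(S_c)=\MP(\cE_c)$. Zhao also prescribes the arrows from $u$ and $v$ to their common children in $S_c$. These form v-structures of $H$, so they are already in $\MP(H)$.

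\begin{proposition}[Graphical criteria]\label{prop:criteria}
(a) If $\MP(H)$ has a bad path, two members of $\Xeq$ have different effects at $\Sigma_0$. Otherwise $\theta_D=\theta_H$ on $\cM_H$ for all $D\in\Xeq$.

(b) Suppose that $\MP(H)$ has no bad path. Then all members of $S_c$ have the same effect on their common model if and only if $\MP''(S_c)$ has no bad path.
\end{proposition}

The proof of (b) (Appendix~\ref{app:graph}) moves any member of $\cE_c$ into $S_c$ by covered reversals, none of which is active.

\subsection{The classification}

The constants $\cR$ and $K$ and the procedure named in case~1 are defined in Section~\ref{sec:benign}.

\begin{theorem}[Classification of weak edges]\label{thm:main}
Let $e$ be admissible. At every base point $\Sigma_0$, and thus for almost every parameter of $\cM_H$ with interior eigenvalues, exactly one of the following holds.
\begin{enumerate}
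\item \emph{Benign.} Neither $\MP(H)$ nor any $\MP''(S_c)$ has a bad path. For $k<k^*$, the local minimax price $\Pi_k^*$ is finite and of order $\cR+K$, within the explicit factors of Theorem~\ref{thm:benign}. It equals one if and only if $K=0$. Double screening, which does not use $\Sigma_0$ or $e$, attains this order for every $k>0$.
\item \emph{Malignant.} $\MP(H)$ has a bad path. Then some $G_1,G_2\in\Xeq$ have different effects at $\Sigma_0$. For each such pair and each $k<\min\{k_{G_1},k_{G_2}\}$, every honest interval has price at least $c\sqrt n$ at $(G_1,\Sigma_0)$, where $c>0$ depends only on $\alpha$, $\Sigma_0$ and the pair.
\item \emph{Locally non-identified Markov class.} $\MP(H)$ has no bad path, but some $\MP''(S_c)$ has one. Then some equivalent $G_1,G_2\in\Xeq$ have effects that are not identical on their model. For each such pair, each $k<\min\{k_{G_1},k_{G_2}\}$ and each small $r>0$, every honest interval has $\Pi_n(C_n;r)\ge c(r)\sqrt n$, where $c(r)>0$ and $c(r)\to0$ as $r\to0$.
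\end{enumerate}
\end{theorem}

\begin{proof}
The three graphical conditions are exclusive and exhaustive. Case~1 is Theorem~\ref{thm:benign} below. In the other cases, Proposition~\ref{prop:criteria} provides $G_1$ and $G_2$. By Lemma~\ref{lem:explain}(c), both $(G_1,\Sigma)$ and $(G_2,\Sigma)$ lie in $\cP_k$ when $\Sigma\in\cM_{G_1}\cap\cM_{G_2}$ is near $\Sigma_0$. By \eqref{eq:two}, the price at $(G_1,\Sigma)$ is then at least $\sqrt n\,Q(\Sigma)$, where
\[
Q=(1-2\alpha)\,|\theta_{G_1}-\theta_{G_2}|\big/(2z\,s_{G_1}).
\]
In case~2, take $c=Q(\Sigma_0)$. In case~3, let $c(r)$ be the supremum of $Q$ over the points of $\cM_{G_1}$ within distance $r$ of $\Sigma_0$. It is positive, because a non-zero rational function of the parameters cannot vanish on an open set. It tends to zero, because $Q(\Sigma_0)=0$ by Proposition~\ref{prop:criteria}(a).
\end{proof}

\subsection{The benign side}\label{sec:benign}

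\paragraph{Local geometry.} For a DAG $D$ and any $\Sigma$, let $\pi_D\Sigma\in\cM_D$ have the same regressions of nodes on parents as $\Sigma$. This is the maximum likelihood map: it minimizes $\KL(\Sigma\|\cdot)$ over $\cM_D$. Call the minimum $d_D(\Sigma)$, and put $f_D=\theta_D\circ\pi_D$. All three maps are smooth on the positive definite cone.

Give the symmetric matrices the Fisher inner product $\ip h{h'}=\frac12\operatorname{tr}(\Sigma_0^{-1}h\Sigma_0^{-1}h')$. For $D$ with $\Sigma_0\in\cM_D$, let $T_D$ be the tangent space of $\cM_D$ at $\Sigma_0$, let $\dot\pi_D$ be the derivative of $\pi_D$ there, and let $g_D$ be the gradient of $f_D$. We have
\[
\KL(\Sigma_0+h\|\Sigma_0+h')=\tfrac12|h-h'|^2+O(|h|^3+|h'|^3).
\]
Comparing $\pi_D(\Sigma_0+th)$ with a curve in $\cM_D$ of velocity $h'$ therefore gives $|h-\dot\pi_Dh|\le|h-h'|$ for all $h'\in T_D$. So $\dot\pi_D$ is the orthogonal projection onto $T_D$, and
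\begin{equation}\label{eq:proj}
g_D\in T_D,\qquad |g_D|=s_D,\qquad d_D(\Sigma_0+h)=\tfrac12|h-\dot\pi_Dh|^2+O(|h|^3).
\end{equation}
Here $s_D=s_D(\Sigma_0)$. The same holds with any other point of $\cM_D$ in place of $\Sigma_0$.

\paragraph{The constants.} For $D\in\Xeq$, the \emph{$e$-curve} of $D$ starts at $\Sigma_0$ and varies only the coefficient of $e$. If $h_D$ is its velocity, then $T_D=T_H\oplus\R h_D$. For non-equivalent $D,D'\in\Xeq$, let $I_{D,D'}$ be the second derivative of $d_{D'}$ along this curve, and $\delta_{D,D'}$ the first derivative of $f_{D'}-f_D$. By \eqref{eq:proj},
\[
I_{D,D'}=|h_D-\dot\pi_{D'}h_D|^2,\qquad \delta_{D,D'}=\ip{g_{D'}-g_D}{h_D}.
\]

\begin{lemma}[First-order separation]\label{lem:transversal}
If $D,D'\in\Xeq$ are not equivalent, then $I_{D,D'}>0$.
\end{lemma}

From now on $e$ is benign. By Proposition~\ref{prop:criteria}, all $f_D$ with $D\in\Xeq$ agree on $\cM_H$, and equivalent explanations have the same $f_D$ and $s_D$. So $\kappa_{D,D'}=|\delta_{D,D'}|/(s_D\sqrt{I_{D,D'}})$ depends on $D'$ only through its class. Put
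\[
K=\max_{D\not\simeq D'}\kappa_{D,D'},\qquad K_+=\max_D\sum_{S_c\not\ni D}\kappa_{D,S_c},\qquad \cR=\max_{D,D'}\frac{s_D}{s_{D'}},
\]
with $K=0$ if $m=1$. Then $K\le K_+\le(m-1)K$, and
\begin{equation}\label{eq:K0}
K=0\quad\Longleftrightarrow\quad g_D\text{ is the same for all }D\in\Xeq .
\end{equation}
Indeed, if $K=0$ and $D\not\simeq D'$, then $g_D-g_{D'}$ is orthogonal to $T_H$, $h_D$ and $h_{D'}$, and it lies in their span. The converse is immediate from the formula for $\delta$.

\paragraph{Procedure.} Number the nodes by a topological order of $D\in\cG$. Let $\pred(j)$ be the nodes before $j$, and let $E_j=\pred(j)\setminus\pa_D(j)$. Let $\eta_j$ be the coefficients of $E_j$ in the regression of $j$ on $\pred(j)$. With partial covariances and residual standard deviations in the usual notation, put
\[
\mu_{D,j}=\Sigma_{E_jE_j\cdot\pa_D(j)}^{1/2}\,\eta_j\big/\sigma_{j\mid\pred(j)} .
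\]
The vector $\mu_D=(\mu_{D,j})_j\in\R^q$, where $q$ is the number of non-adjacent pairs of $S$, vanishes exactly on $\cM_D$. Moreover
\begin{equation}\label{eq:dmu}
2d_D=\sum_j\log\frac{\sigma^2_{j\mid\pa_D(j)}}{\sigma^2_{j\mid\pred(j)}}=\sum_j\log\bigl(1+|\mu_{D,j}|^2\bigr).
\end{equation}
So the derivative $\nu_{D,D'}$ of $\mu_{D'}$ along the $e$-curve of $D$ satisfies $|\nu_{D,D'}|^2=I_{D,D'}$.

Let $\hat\Sigma$ be the centred sample covariance and $\hat\tau_D=(\sqrt{n-j}\,\mu_{D,j}(\hat\Sigma))_j$. Suppose $\Sigma\in\cM_D$. By normal regression theory, given the data on $\pred(j)$, block $j$ of $\hat\tau_D$ is a standard normal vector divided by an independent $(\chi^2_{n-j}/(n-j))^{1/2}$. Hence $\hat\tau_D$ and $2nd_D(\hat\Sigma)$ have \emph{null laws} that do not depend on $\Sigma$. These tend to $N(0,I_q)$ and $\chi^2_q$.

\begin{definition}[Double screening; \citealp{zhao2026}, Definition~20]\label{def:ds}
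Choose positive levels with $\gamma_1+\gamma_2+\gamma_3+\alpha'=\alpha$ and a threshold $\tau_n>0$, and put $z'=z_{1-\alpha'/2}$. Split the sample into parts of sizes $n_1$ and $n-n_1$, marked by superscripts.
\begin{enumerate}
\item[(0)] Let $(\hat D,\hat e)$ minimize $d_{D-e'}(\hat\Sigma^{(1)})$ over $D\in\cG$ and edges $e'$. If $n_1\le p$ or the minimum exceeds $\tau_n$, skip step (1b). Otherwise treat $\hat e$, $\hat H=\hat D-\hat e$ and $\pi_{\hat H}\hat\Sigma^{(1)}$ as $e$, $H$ and $\Sigma_0$. In each Markov class of the resulting set of explanations, pick a representative and a topological order, by a rule that depends only on that set. For each representative $D'$, let the columns of $\hat B_{D'}$ be an orthonormal basis of the span of the resulting vectors $\hat\nu_{D,D'}$, where $D$ runs over the other representatives.
\item[(1a)] Reject $D\in\cG$ if $2nd_D(\hat\Sigma)$ exceeds its null $1-\gamma_1$ quantile.
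\item[(1b)] Reject all candidates equivalent to a representative $D'$ if $\hat B_{D'}$ is non-empty and $|\hat B_{D'}^\top\hat\tau^{(2)}_{D'}|^2$ exceeds its null $1-\gamma_3$ quantile given $\hat B_{D'}$.
\item[(2)] Let $N$ be the total number of elements of all candidates. For each element form four exact intervals of level $1-\gamma_2/(4N)$: the $t$-interval for the coefficient, the $\chi^2$-intervals for $\sigma_a^2$ and $\sigma_b^2$, and the interval for $\rho$ that inverts the law of the sample partial correlation. Reject $D$ if, for one of its elements, no values in these intervals satisfy \eqref{eq:ktf}.
\item[(3)] Output the convex hull of the intervals $f_D(\hat\Sigma)\pm z's_D(\pi_D\hat\Sigma)/\sqrt n$ of the candidates that remain.
\end{enumerate}
\end{definition}

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and let $\chi^2_d(x^2)$ have non-centrality $x^2$. Put $e_1=b_1=0$, $e_2=\sqrt{2/\pi}$, $e_m=\sqrt{2\log m}$ for $m\ge3$, and
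\begin{align*}
c_P&=\frac{\zeta\Phi(\zeta)+\varphi(\zeta)}{z},& c_K&=\frac1{2z}\sup_{x>0}x\bigl(\Phi(\zeta-x)-\alpha\bigr),\\
a_m&=\frac{z_{1-(\alpha-\gamma_3)/2}+e_m}{z},& b_m&=\frac1{2z}\max_{1\le d<m}\ \sup_{x>0}x\,\Prob\bigl(\chi^2_d(x^2)\le\chi^2_{d,1-\gamma_3}\bigr).
\end{align*}

\begin{theorem}[The price at a benign edge]\label{thm:benign}
Let $e$ be benign.
\begin{enumerate}
\item[(i)] For $k<k^*$ we have $\Pi_k^*\ge\max\{1,\ c_P\cR,\ \frac12c_P+c_KK\}$, and $\Pi_k^*>1$ if $K>0$.
\item[(ii)] Let $n_1\to\infty$, $n_1/n\to0$ and $n_1\tau_n\to\infty$. For every $k>0$, double screening is asymptotically honest and satisfies
\[
\Pi(C)\ \le\ \cR\,\frac{z'+e_m}{z}+b_mK_+ .
\]
If $K=0$, it satisfies $\Pi(C)\le z'/z$.
\item[(iii)] For $k<k^*$ and every $\gamma_3\in(0,\alpha)$,
\[
\Pi_k^*\ \le\ a_m\cR+b_mK_+\ \le\ a_m\cR+(m-1)b_mK .
\]
The right side is at most $a_m/c_P+(m-1)b_m/c_K$ times the lower bound in (i). Finally, $\Pi_k^*=1$ if and only if $K=0$.
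\end{enumerate}
\end{theorem}

Parts (i) and (ii) are proved in Appendices~\ref{app:lower} and~\ref{app:upper}. Part (iii) follows from them: let $\gamma_1+\gamma_2\to0$ in (ii), and when $K=0$ let $\gamma_3\to0$ as well. These are the constants of \citet[Theorem~22(ii) and Corollary~23]{zhao2026}, where the ratio in (iii) is evaluated to be at most $3.40$ for $m=2$, $\alpha=0.05$ and $\gamma_3=0.03$. The tuning assumed there, which includes $n_1\tau_n/\log n\to\infty$, is a special case of that in (ii).

\section{Discussion}\label{sec:discussion}

Much of the saving comes from two features of the problem. All explanations differ from a single Markov class by the same edge, so the graphical and geometric questions can be settled at the endpoints of that edge. And an interval is a pair of numbers, so a sequence of intervals has a weak limit without any smoothing.

\paragraph{Limitations.} We have proved the classification and the bounds to which it refers, using the version of double screening with efficient intervals, to which those bounds belong. We have not reproved the other results of \citet{zhao2026}, such as the d-separation test for $K>0$, the bounds for adjustment intervals, or uniformity in a second weak edge. Our proof that $\Pi_k^*>1$ when $K>0$ does not measure the gap, for which Zhao has an explicit lower bound.

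\paragraph{Open questions.} Can admissibility be removed, as the chain graph hypothesis can? Do the products of residuals in Lemma~\ref{lem:transversal} also describe how explanations meet when several edges are weak?

\section*{Use of AI tools}
This paper was written by Claude (Anthropic). The proofs use no computation and have not been independently checked.

\appendix
\section{Proofs for general graphs}\label{app:proofs}

\subsection{Explanations and the graphical criteria}\label{app:graph}

We use two immediate observations.
\begin{enumerate}
\item[(V)] For $D\in\cG$, the v-structures of $D-e$ are those of $D$ that do not use $e$, together with $u\to c\leftarrow v$ for each common child $c$ of $u$ and $v$.
\item[(B)] Let a DAG contain all arrows of $\MP(\cE)$, and let it have a directed path from $X$ to $Y$ within the skeleton of $\MP(\cE)$. If the first edge is undirected in $\MP(\cE)$, the path is bad, since a backward arrow would close a cycle in the DAG.
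\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:explain}]
In a DAG, non-adjacent nodes are d-separated by some set. If $a-c-b$ is an unshielded triple, every set that separates $a$ and $b$ contains $c$ exactly when $c$ is a non-collider. Now let $\Sigma_0\in\cM_{D'}$ for a DAG $D'$. By faithfulness, every d-separation of $D'$ holds in $H$. Therefore:
\begin{enumerate}
\item[($*$)] nodes that are non-adjacent in $D'$ are non-adjacent in $H$, and an unshielded triple of both graphs is a collider in both or in neither.
\end{enumerate}

(a) If $\Sigma_0\in\cM_{D-e'}$, then ($*$) gives first $e'=e$ and then $D-e\simeq H$. The converse is clear.

(b) By (a), the coefficient of $e$ in $D$ is not zero. As $D-e\not\simeq H$, some unshielded triple of $H$ is a collider in exactly one of $D$ and $H$. By ($*$) it is shielded in $D$, so it has the form $u-c-v$. Let $W$ d-separate $u$ and $v$ in $H$, so that $\rho(u,v\mid W)=0$. Then $c\in W$ exactly when $c$ is a non-collider in $H$, that is, a collider in $D$. So $(e,W)$ is the required element.

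(c) Every element of $D$ has $\rho\ne0$ at $\Sigma_0$. For an edge other than $e$, the endpoints are adjacent in $D-e\simeq H$. For $e$, the path $u-c-v$ is open given $W$ in $D-e$. Hence $k_D>0$. As $e$ has coefficient zero, for $k<k_D$ all inequalities that define $\cP_k$ are strict at $\Sigma_0$, so they hold nearby.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reversal}]
(a) We show also that an inactive reversal preserves the interventional law of $Y$, for every positive density that factorizes along $D$. This law is obtained by adjusting for the parents of $X$, which change only if $X$ is an endpoint of the reversed edge. So, exchanging $D$ and $D'$ if necessary, let that edge be $X\to w$ in $D$. With $U=\pa_D(X)$ we have $\pa_{D'}(X)=U\cup\{w\}$ and $\pa_D(w)=U\cup\{X\}$.

If $w$ is not an ancestor of $Y$ in $D$, then $Y$ is independent of $w$ given $U\cup\{X\}$. Adjusting for $U\cup\{w\}$ is then the same as adjusting for $U$. If $w$ is an ancestor of $Y$, a directed path from $w$ to $Y$ is open given $U\cup\{X\}$. At a faithful covariance, both factors in
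\[
\theta_D-\theta_{D'}=\beta_{YX\cdot U}-\beta_{YX\cdot U\cup\{w\}}=\beta_{Yw\cdot U\cup\{X\}}\,\beta_{wX\cdot U}
\]
are then non-zero.

(b) By (C), covered reversals connect any two members of $\cE$ without leaving $\cE$. An active reversal between members gives a bad path by (B). Conversely, if no such reversal is active, all members give $Y$ the same interventional law, and by (P) there is no bad path. Now apply (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criteria}]
(a) For $D\in\Xeq$ we have $\theta_D=\theta_{D-e}$ on $\cM_H$, and by admissibility $D-e$ runs through $[H]$. Apply Lemma~\ref{lem:reversal}(b).

(b) By Lemma~\ref{lem:reversal}(b), it suffices to show that each $D\in\cE_c$ has the same effect function as some member of $S_c$. Fix $G_1\in S_c$. Let $\CC$ be the set of common children of $u$ and $v$ in $H$, which is also their set of common children in $G_1$. The arrows $u\to c\leftarrow v$ for $c\in\CC$ belong to $\MP(H)$, hence to $D$. If $u$ and $v$ have no other common child in $D$, then $D\in S_c$ by (V).

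Otherwise, name the endpoints so that $u\to v$ in $D$. Let $x$ be the first common child outside $\CC$ in a topological order of $D$. Every member of $[H]$ contains $x\to u$ or $x\to v$, and $D$ contains neither. If $\MP(H)$ contained $u\to x$, it would therefore contain $x\to v$, which is impossible. The same holds with $u$ and $v$ exchanged. So \emph{both $u-x$ and $v-x$ are undirected in $\MP(H)$}.

We claim that $v\to x$ is covered in $D$. The node $u$ is a parent of both $v$ and $x$.

Let $c\in\pa_D(x)\setminus\{u,v\}$. Then $c$ is adjacent to $u$ and to $v$. Otherwise $c\to x\leftarrow u$ or $c\to x\leftarrow v$ would be a v-structure of $D$, hence of $G_1$ and of $H$, and would direct $u-x$ or $v-x$. Suppose that $v\to c$ in $D$. Then $c$ is a common child that precedes $x$, so $c\in\CC$. Every member of $[H]$ then contains $x\to u\to c$ or $x\to v\to c$. So $x\to c$ is in $\MP(H)$, contrary to $c\to x$ in $D$. Hence $c\in\pa_D(v)$.

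Conversely, let $c\in\pa_D(v)\setminus\{u\}$, and let $y$ be the head of $e$ in $G_1$. By acyclicity, every common neighbour of $u$ and $v$ outside $\CC$ is a parent of $y$ in $G_1$. This applies to $x$, and it applies to $c$ if $c$ is adjacent to $u$. If $c$ is not adjacent to $u$, then $u\to v\leftarrow c$ is a v-structure of $D$ and so of $G_1$, and again $c\to y$. Thus $G_1$ contains $c\to y\leftarrow x$, whereas $D$ contains $y\to x$. Since $D\simeq G_1$, the nodes $c$ and $x$ are adjacent. Then $c\to v\to x$ forces $c\in\pa_D(x)$, which proves the claim.

Reverse $v\to x$. As this edge is undirected in $\MP(H)$, the new graph $D'$ lies in $\cE_c$, and it has one common child fewer. Suppose the reversal were active. The directed path that shows this visits $v$ first, or enters it from $x$, so it does not use the edge $u\to v$. By (B) it is a bad path of $\MP(H)$, which was excluded. Hence $\theta_{D'}=\theta_D$ by Lemma~\ref{lem:reversal}(a), and induction on the number of common children completes the proof.
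\end{proof}

\subsection{First-order separation}

\begin{proof}[Proof of Lemma~\ref{lem:transversal}]
Identify a symmetric matrix $h$ with its score in the centred Gaussian family at $\Sigma_0$. This is a polynomial in $V$, and $\ip h{h'}$ is the covariance of the two scores.

Let $e=u\to v$ in $D$ and $W=\pa_D(v)\setminus\{u\}$. Let $r_u$ and $r_v$ be the residuals of $V_u$ and $V_v$ on $V_W$ under $\Sigma_0$, viewed as linear forms in $V$. Then $r_v$ is the noise of $v$. The coefficient of $a\in W\cup\{u\}$ in the equation of $v$ has score proportional to $V_ar_v$. Hence $r_ur_v\in T_D$.

The inner product $\ip{r_ur_v}{h}$ is the derivative of $\E[r_ur_v]$ in the direction $h$. This is also the derivative of the partial covariance of $u$ and $v$ given $W$: changes in the regression coefficients contribute nothing, because $V_W$ is uncorrelated with both residuals. That partial covariance vanishes on $\cM_{D-e}=\cM_H$. So $r_ur_v$ spans the orthogonal complement of $T_H$ in $T_D$.

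Define $W'$, $r'_u$ and $r'_v$ in the same way from the head of $e$ in $D'$, and suppose that $I_{D,D'}=0$. Then $h_D\in T_{D'}$, so $T_D=T_{D'}$, and $r_ur_v=c\,r'_ur'_v$ for some $c\ne0$. Differentiating in $V_u$ and in $V_v$ gives $r_v=c\,r'_v$ and $r_u=c\,r'_u$. By faithfulness every node of $W$ occurs in $r_v$, so $W\subseteq W'$. The residual of the head of $e$ in $D'$ gives $W'\subseteq W$ in the same way.

If $e$ has the same orientation in $D$ and $D'$, its head therefore has the same parents in both. If not, every node of $W=W'$ is adjacent to both $u$ and $v$, and $e$ lies in no v-structure of either graph. In both cases the v-structures that use $e$ agree. The others agree by (V), so $D\simeq D'$, a contradiction.
\end{proof}

\subsection{Proof of the lower bounds}\label{app:lower}

We prove Theorem~\ref{thm:benign}(i). Let $k<k^*$, write $\Pi^*=\Pi_k^*$, and assume $\Pi^*<\infty$. Only laws with mean zero are needed.

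\paragraph{Step 1: one limiting interval.} We construct a law $P_0$ for a pair $(Z,J)$, where $Z$ is standard Gaussian for the Fisher inner product and $J$ is a random closed interval. Under the laws $dP_h=\exp(\ip hZ-|h|^2/2)\,dP_0$, it will satisfy
\begin{equation}\label{eq:limit}
P_h\bigl(\ip{g_D}h\in J\bigr)\ge1-\alpha,\qquad \E_h\Leb(J)\le2z\,\Pi^*s_D\qquad(D\in\Xeq,\ h\in T_D).
\end{equation}

By the definition of $\Pi^*$, there are $n_j\to\infty$ and intervals $C_j$, based on $n_j$ observations, with coverage at least $1-\alpha-1/j$ on $\cP_k$ and $\Pi_{n_j}(C_j;j/\sqrt{n_j})\le\Pi^*+1/j$. Let $\theta_0=\theta_H(\Sigma_0)$, and replace an empty $C_j$ by $\{\theta_0\}$. Let $L_j\le U_j$ be the endpoints of $\sqrt{n_j}(C_j-\theta_0)$, taken in the compact space $[-\infty,\infty]$. Let $Z_j=\sqrt{n_j}(\tilde\Sigma-\Sigma_0)$, where $\tilde\Sigma$ is the matrix of sample second moments. Under $\Sigma_0$, a subsequence of $(Z_j,L_j,U_j)$ converges in law to some $(Z,L,U)$. Put $J=[L,U]\cap\R$.

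Given $D$ and $h\in T_D$, choose $\Sigma_j\in\cM_D$ with $\sqrt{n_j}(\Sigma_j-\Sigma_0)\to h$. By Lemma~\ref{lem:explain}(c), eventually $(D,\Sigma_j)\in\cP_k$, and $\Sigma_j$ is within $j/\sqrt{n_j}$ of $\Sigma_0$. The log likelihood ratio of $\Sigma_j$ to $\Sigma_0$ is $\ip h{Z_j}-|h|^2/2+o_P(1)$. By Le Cam's third lemma \citep[Theorem~6.6]{vaart1998}, under $\Sigma_j$ the triple converges to its law under $P_h$. Also $\sqrt{n_j}(\theta_D(\Sigma_j)-\theta_0)\to\ip{g_D}h$. The set $\{(l,t,u):l\le t\le u\}$ is closed, and $\Leb([l,u]\cap\R)$ is non-negative and lower semicontinuous. The portmanteau theorem now gives \eqref{eq:limit}.

\paragraph{Step 2: Pratt's integral.} By the Neyman--Pearson lemma, an event of $P_{h'}$-probability at least $1-\alpha$ has $P_h$-probability at least $\Phi(\zeta-|h-h'|)$. Fix $D$ and $h\in T_D$, and put $t_0=\ip{g_D}h$. Taking $h'=h+tg_D/s_D^2$ gives $P_h(t_0+t\in J)\ge\Phi(\zeta-|t|/s_D)$. So on each side of $t_0$, the expected length of $J$ is at least
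\[
s_D\int_0^\infty\Phi(\zeta-t)\,dt=z\,c_Ps_D .
\]
At $h=0$ the length bound in \eqref{eq:limit} holds for every $D'\in\Xeq$. Hence $c_Ps_D\le\Pi^*s_{D'}$, that is, $\Pi^*\ge c_P\cR$.

Next let $D'\not\simeq D$ and $x>0$. Take $h=xh_D/\sqrt{I_{D,D'}}$ and $h'=\dot\pi_{D'}h$, so that $|h-h'|=x$. The target $\ip{g_{D'}}{h'}=\ip{g_{D'}}h$ lies at distance $x\kappa_{D,D'}s_D$ from $t_0$. Under $P_h$, the interval $J$ contains both points with probability at least $\Phi(\zeta-x)-\alpha$. Use this on one side of $t_0$ and the preceding display on the other:
\[
2z\,\Pi^*s_D\ \ge\ x\bigl(\Phi(\zeta-x)-\alpha\bigr)\kappa_{D,D'}s_D+z\,c_Ps_D .
\]
Maximizing gives $\Pi^*\ge\frac12c_P+c_KK$. For $m=1$ this already follows from $\Pi^*\ge c_P\cR$.

\paragraph{Step 3: price one forces $K=0$.} Fix $D$. Dividing $J$ and $g_D$ by $s_D$, we may assume $s_D=1$. Put $T=\ip{g_D}Z$. For $c\in(0,1)$, draw $t\sim N(0,c/(1-c))$ and then $(Z,J)$ from $P_{tg_D}$, and call the joint law $Q$. Under $Q$, the pair $(Z,J)$ has density $\sqrt{1-c}\,e^{cT^2/2}\ge\sqrt{1-c}$ with respect to $P_0$. Given this pair, $t\sim N(cT,c)$. For $0<c\le1$ let
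\[
J_c=[cT-z\sqrt c,\ cT+z\sqrt c],\qquad w_c(y)=1-\varphi\bigl((y-cT)/\sqrt c\bigr)\big/\varphi(z).
\]
Then $J_c=\{w_c\le0\}$, and $Q(t\in J_c)=1-\alpha$. Averaging \eqref{eq:limit} over $t$,
\begin{align*}
\sqrt{1-c}\;\E_0\int_{J\triangle J_c}|w_c|\ &\le\ \E_Q\Bigl[\int_Jw_c-\int_{J_c}w_c\Bigr]\\
&=\ \E_Q\Leb(J)-2z\sqrt c-\frac{\sqrt c}{\varphi(z)}\bigl(Q(t\in J)-(1-\alpha)\bigr)\ \le\ 2z\,(\Pi^*-\sqrt c).
\end{align*}
The left side is non-negative, so letting $c\to1$ gives $\Pi^*\ge1$.

If $\Pi^*=1$, the display gives $\E_0\int_{J\triangle J_c}|w_c|\le2z\sqrt{1-c}$. By Fatou's lemma, $\E_0\int_{J\triangle J_1}|w_1|=0$, so $J=J_1$ almost surely. In the original scale, $J$ has midpoint $\ip{g_D}Z$. This holds for every $D$ with the same $J$. So all the $g_D$ coincide, and $K=0$ by \eqref{eq:K0}. \qed

\subsection{Proof of the upper bound}\label{app:upper}

We prove Theorem~\ref{thm:benign}(ii). The procedure does not depend on the mean.

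\paragraph{Coverage.} Step (1a) rejects the true graph $D$ with probability at most $\gamma_1$. Given the first part of the sample, step (1b) rejects it with probability at most $\gamma_3$. Step (2) rejects it only if one of the exact intervals fails, which has probability at most $\gamma_2$.

Along any sequence $\Sigma_n\to\Sigma$ in $\cM_D$, the delta method and \eqref{eq:proj} give $\sqrt n(f_D(\hat\Sigma)-\theta_D(\Sigma_n))\Rightarrow N(0,s_D(\Sigma)^2)$, and $s_D(\pi_D\hat\Sigma)\to s_D(\Sigma)$ in probability. The eigenvalue bounds define a compact subset of $\cM_D$. So the coverage of the interval of $D$ tends to $1-\alpha'$ uniformly, and a union bound gives asymptotic honesty.

\paragraph{Step 1: only explanations matter.} It suffices to bound the limiting price along an arbitrary sequence of pairs in $\cP_k$ with covariances $\Sigma_n\to\Sigma_0$. We pass to subsequences freely, so the true graph $G^*$ may be taken to be constant. The variables $Z_n=\sqrt n(\hat\Sigma-\Sigma_n)$ have bounded moments of every order and converge in law to a standard Gaussian $Z$.

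Choose a small closed ball $\mathcal B$ about $\Sigma_0$ inside the cone. By Lemma~\ref{lem:explain}(b) and continuity, there is $\varepsilon>0$ such that each $D\notin\Xeq$ satisfies one of the following throughout $\mathcal B$: either $d_D\ge\varepsilon$, or one of its elements has $|\rho|\le\varepsilon$ and $k|\std|\ge3\varepsilon$. In particular $G^*\in\Xeq$.

For large $n$, every such $D$ is rejected on the event $\Omega_n=\{\hat\Sigma\in\mathcal B\}$. In the first case this happens in step (1a), whose critical values are bounded. In the second it happens in step (2). Indeed, the $t$- and $\chi^2$-intervals shrink to their point estimates uniformly on $\mathcal B$. The interval for $\rho$ lies in $[-2\varepsilon,2\varepsilon]$, because the sample partial correlation is consistent at $\pm2\varepsilon$ and stochastically increasing in $\rho$ \citep[Chapter~4]{anderson2003}.

The complement of $\Omega_n$ is negligible. Fourth moments give $\Prob(\Omega_n^c)=O(n^{-2})$. Regression coefficients, residual variances and their reciprocals are bounded by polynomials in $\|\hat\Sigma\|+\|\hat\Sigma^{-1}\|$, and hence so is $\Leb(C_n)$. Each moment of $\|\hat\Sigma^{-1}\|$ stays bounded as $n\to\infty$, since the diagonal entries of $\hat\Sigma^{-1}$ are bounded multiples of $n/\chi^2_{n-p}$. By Cauchy--Schwarz, $\sqrt n\,\E[\Leb(C_n);\Omega_n^c]\to0$.

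\paragraph{Step 2: the expansion.} Equivalent explanations have the same model, target, oracle and interval, and they pass or fail steps (1a) and (1b) together. So let $D$ run over the $m$ representatives of $\Xeq$, and assume that $G^*$ is one of them. Put
\[
\xi_D=\sqrt n\bigl(f_D(\hat\Sigma)-f_D(\Sigma_n)\bigr),\qquad \Delta_D=\sqrt n\,(f_D-f_{G^*})(\Sigma_n).
\]
The interval of $D$ is centred at $\theta_{G^*}(\Sigma_n)+(\xi_D+\Delta_D)/\sqrt n$. Let $A_D$ be the event that $\Omega_n$ occurs and $D$ passes steps (1a) and (1b). For large $n$, on $\Omega_n$,
\begin{equation}\label{eq:length}
\sqrt n\Leb(C_n)\ \le\ \Bigl(\max_D\xi_D-\min_D\xi_D\Bigr)+2z'\max_Ds_D(\pi_D\hat\Sigma)+\sum_{D\ne G^*}|\Delta_D|\,\mathbf 1_{A_D}.
\end{equation}
On $\Omega_n$ we have $|\xi_D|=O(|Z_n|)$, and the $\xi_D$ converge jointly in law to the $\ip{g_D}Z$. So the expectation on $\Omega_n$ of the first two terms converges, with limit at most $2(e_m+z')\max_Ds_D$. For $m=2$ this uses $\E|\ip{g_D-g_{D'}}Z|=\sqrt{2/\pi}\,|g_D-g_{D'}|$, and for $m\ge3$ the Gaussian maximal inequality. If $K=0$, the limit is $2z's_{G^*}$ by \eqref{eq:K0}.

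\paragraph{Step 3: a wrong class.} Fix $D\ne G^*$, and write $\delta$, $I$ and $\nu$ for the quantities of the pair $(G^*,D)$. We show that
\begin{equation}\label{eq:wrong}
\limsup_n|\Delta_D|\,\Prob(A_D)\ \le\ 2z\,b_m\,|\delta|/\sqrt I .
\end{equation}
Let $t_n/\sqrt n$ be the coefficient of $e$ in $G^*$ at $\Sigma_n$, and assume that $t_n\to t\in[-\infty,\infty]$. Both $f_D-f_{G^*}$ and $\mu_D$ vanish on $\cM_H$, where this coefficient is zero. Hence
\[
\Delta_D=t_n\bigl(\delta+o(1)\bigr),\qquad \sqrt n\,\mu_D(\Sigma_n)=t_n\bigl(\nu+o(1)\bigr),
\]
and $|\nu|^2=I>0$ by Lemma~\ref{lem:transversal}.

Suppose that $|t|=\infty$. By \eqref{eq:dmu}, passing step (1a) keeps $\sqrt n\,|\mu_D(\hat\Sigma)|$ below a constant. As $\mu_D$ is Lipschitz on $\mathcal B$, the event $A_D$ then forces $|Z_n|\ge c|t_n|$ for some $c>0$ and all large $n$. Chebyshev's inequality gives $|\Delta_D|\,\Prob(A_D)=O(1/|t_n|)\to0$.

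Suppose that $t$ is finite. Then $\Sigma_n$ is within $O(n^{-1/2})$ of $\cM_H$, so $d_H(\hat\Sigma^{(1)})=O_P(1/n_1)=o_P(\tau_n)$. By Lemma~\ref{lem:explain}(a), each criterion in step (0) either is $d_H$ or is positive at $\Sigma_0$. So with probability tending to one, step (0) returns $e$ and $\Xeq$. By continuity $\hat\nu_{G^*,D}\to\nu$ in probability. Thus, with probability tending to one, $\hat B_D$ has between $1$ and $m-1$ columns, and $|\hat B_D^\top\nu|^2\to I$ in probability.

The statistic $\hat\tau_D^{(2)}$ is independent of $\hat B_D$. By the delta method and $n_1/n\to0$, it converges in law to $N(t\nu,I_q)$; the covariance is that of the null limit, which is the case $\Sigma_n\equiv\Sigma_0$. For a fixed matrix $B$ with $d$ orthonormal columns, the acceptance probability of step (1b) therefore tends to
\[
\Prob\bigl(\chi^2_d(t^2|B^\top\nu|^2)\le\chi^2_{d,1-\gamma_3}\bigr).
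\]
The convergence is uniform in $B$, since it also holds along convergent sequences of such matrices, and these form a compact set. Consequently
\[
\limsup_n|\Delta_D|\,\Prob(A_D)\ \le\ \frac{|\delta|}{\sqrt I}\cdot|t|\sqrt I\,\max_{1\le d<m}\Prob\bigl(\chi^2_d(t^2I)\le\chi^2_{d,1-\gamma_3}\bigr),
\]
and \eqref{eq:wrong} follows from the definition of $b_m$.

Take expectations in \eqref{eq:length} and divide by $2z\,s_{G^*}(\Sigma_n)\to2z\,s_{G^*}$. The limiting price is at most $\cR(z'+e_m)/z+b_mK_+$, and at most $z'/z$ if $K=0$. \qed

\end{document}
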